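\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[An elementary count of rational curves tangent to a cubic]{An elementary count of rational plane curves tangent to a smooth cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Cadman and Chen which computes the number of rational plane curves with given contacts to a smooth cubic. Counting the zeros and poles of one rational function yields a recursion which determines these numbers from the fact that two points span a line.
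\end{abstract}
\maketitle

\section{Introduction}

Kontsevich's formula for the number of rational plane curves through $3d-1$ points \cite{KM} came out of quantum cohomology, but it can be proved by comparing the zeros and poles of a cross-ratio on a one-parameter family of curves. In this paper we show that the following problem can be solved in the same spirit.

\begin{quote}
Let $E\subseteq\bP^2$ be a smooth cubic. Find the number $N_d(\alpha,\beta)$ of rational curves of degree $d$ which have, for each $k$, exactly $\alpha_k$ contacts of order $k$ with $E$ at given general points and $\beta_k$ at unspecified points, are unibranch along $E$, and pass through $\sum\beta_k-1$ general points of the plane.
\end{quote}

The analogous problems for a line and a conic were solved by Caporaso and Harris \cite{CH} and by Vakil \cite{V1}. For the cubic, Cadman \cite{C2} treated contacts of order at most two, and Cadman and Chen \cite{CC} computed $N_d(\alpha,\beta)$ whenever there are at least two contacts. They also proved the formula
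\begin{equation}\label{product}
N_d(\alpha,\beta)=\prod k^{\beta_k}\cdot\Bigl(\sum k\beta_k\Bigr)\cdot\frac{(\sum\beta_k-1)!}{\prod\beta_k!}\cdot M_d(\alpha+\beta),
\end{equation}
where $M_d$ is an average degree of an evaluation map. Their computation has four parts. They show that certain Gromov--Witten invariants of the root stack $\bP^2_{E,r}$ are enumerative, apply the orbifold WDVV equation, eliminate the invariants of large contact type which this introduces, and reduce to Kontsevich's numbers.

The virtual side of the problem has since been studied extensively. The orbifold invariants agree with relative invariants \cite{ACW}, which satisfy their own WDVV equation \cite{FWY} and are related to invariants of projective bundles \cite{WY} and, for two contacts, to theta functions \cite{Gr}. McDuff and Siegel \cite{MS} compute related counts, with tangencies at fixed points, from the invariants of blowups.

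We prove the theorem of Cadman and Chen directly, for every smooth cubic and every $(\alpha,\beta)$ that they treat. Formula \eqref{product} is Theorem \ref{thm:product}, our recursion is Theorem \ref{thm:recursion}, and Theorem \ref{thm:main} says that together they compute all the numbers. The recursion is different from theirs. It has a single quadratic sum, every term in it is an actual count of maps, and it does not need Kontsevich's numbers as input. The proof uses no twisted curves, virtual classes, degeneration formula or WDVV equation. The enumerativity of the root stack invariants is no longer a step in the argument, but we recover it as Theorem \ref{thm:twisted}. As in \cite{CC}, the number of curves with a single contact is not computed. Its virtual analogue, which enters the recursion of \cite{CC}, never appears here.

Three observations keep the proof short. First, a deformation of a curve gives a $1$-form on $\bP^1$ whose residues record the motion of the contact points, and this supplies all the deformation theory we need. Second, each component of a degenerate curve gives a linear relation in the group $E$, so degenerations are classified by linear algebra. Third, near the degenerations that matter, the contact conditions form a polynomial system to which the implicit function theorem applies.

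Several ingredients have earlier sources. The numbers $M_d$ are from \cite{CC}. The relation in Lemma \ref{lem:projection} is from \cite{C2,CC}, where it has a different proof, and the congruence argument in Theorem \ref{thm:twisted} is also taken from there. A residue argument like ours is used in \cite{CGKT} for curves with one contact. For counting curves by means of one-parameter families, see Ran \cite{Ra}. The closest antecedent of our recursion is Gathmann's method of raising a contact order by the vanishing of a leading coefficient \cite{Ga}, which builds on Vakil's work \cite{V2}. Our rational function combines this coefficient with an explicit form of a divisor relation of Lee and Pandharipande \cite[Theorem 1]{LP}. Local equations like \eqref{cusp} are familiar from \cite{CH,V2}, and Takahashi \cite{Ta} makes a related calculation in coordinates. We prove what we need of all this from scratch.

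\subsection*{Notation}

We work over $\bC$. The cubic $E$ has equation $F=0$, and a flex is taken as the origin of its group law. Fix a countable algebraically closed subfield $K\subseteq\bC$ containing the coefficients of $F$. Points of $E$ are \emph{independent} if they are algebraically independent over $K$. They are then linearly independent in $E_\bQ=E(\bC)\otimes\bQ$.

For a sequence $\alpha$ we put
$$|\alpha|=\sum\alpha_i,\qquad I\alpha=\sum i\alpha_i,\qquad I^\alpha=\prod i^{\alpha_i},\qquad\alpha!=\prod\alpha_i!.$$
We use the standard facts that $\Mbar_{0,n}(\bP^2,d)$ is a smooth proper Deligne--Mumford stack of dimension $3d-1+n$ and that $\Mbar_{0,n+1}(\bP^2,d)$ is its universal curve (see \cite{FP}). A map $f$ is always counted with weight $1/|\mathrm{Aut}\,f|$, and local calculations take place on its deformation space. With these conventions, a principal divisor on a complete curve in the stack has degree zero \cite{Vi}.

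\section{Morphisms from rational curves into $\bP^2$}

Let $\vm=(m_1,\ldots,m_n)$ be positive integers with sum $3d$. Let $V(\vm)$ be the locally closed substack of $\Mbar_{0,n}(\bP^2,d)$ on which the source is smooth and
$$f^*E=\sum m_ip_i,$$
where the $p_i$ are the marked points. Locally this condition consists of $3d$ equations. The points $x_i=f(p_i)$ define a point of
$$W(\vm)=\Bigl\{x\in E^n:\sum m_ix_i=0\Bigr\}.$$
Forgetting $x_j$ is a surjective homomorphism $W(\vm)\to E^{n-1}$ of degree $m_j^2$. We call $x\in W(\vm)$ \emph{generic} if some $n-1$ of its coordinates, and hence any $n-1$, are independent. In that case every linear relation among the $x_i$ in $E_\bQ$ is proportional to $\vm$, and in particular the $x_i$ are distinct.

\subsection{Maps from smooth curves}

\begin{lemma}\label{lem:etale}
Let $n\ge2$, and let $f\in V(\vm)$ lie over a generic point of $W(\vm)$. Then $V(\vm)$ is smooth at $f$ and \'etale over $W(\vm)$ there. Either $f$ is birational onto its image, or $n=2$ and $f$ is a cyclic cover of a birational map, totally ramified at $p_1$ and $p_2$.
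\end{lemma}

\begin{proof}
Let $\omega$ be a $2$-form on $\bP^2$ with divisor $-E$. Its residue trivializes the tangent bundle of $E$. A tangent vector to $V(\vm)$ is represented by a section $\dot f$ of $f^*T_{\bP^2}$ together with velocities $\dot p_i$, and it induces velocities $\dot x_i\in\bC$. Consider the $1$-form
$$\eta=\omega(\dot f,df)$$
on $\bP^1$. It is holomorphic away from the $p_i$. Near $x_i$ choose analytic coordinates with $E=\{y=0\}$ and $\omega=dx\wedge dy/y$. Let $z$ be a coordinate near $p_i$, and denote $d/dz$ by a prime. The function $y\circ f$ remains a unit times $(z-p_i)^{m_i}$ under the deformation, so
\begin{equation}\label{logder}
\frac{y'}{y}=\frac{m_i}{z-p_i}+O(1),\qquad \frac{\dot y}{y}=-\frac{m_i\dot p_i}{z-p_i}+O(1).
\end{equation}
Hence $\eta=(\dot xy'-x'\dot y)\,dz/y$ has at most a simple pole at $p_i$, with residue $m_i(\dot x+x'\dot p_i)=m_i\dot x_i$. In particular $\sum m_i\dot x_i=0$.

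Stratify $V(\vm)$ by smooth substacks defined over $K$. By generic smoothness, the stratum through $f$ is submersive over $W(\vm)$ at $f$. So every set of residues with sum zero occurs, and some $\eta$ has exactly two poles. This $\eta$ has no zeros, so $df\neq0$ away from the $p_i$.

Now suppose that all $\dot x_i$ vanish. Then $\eta=0$, so $\dot f=-df(\theta)$ for a rational vector field $\theta$ which is regular away from the $p_i$. Near $p_i$ we have $\theta=-(\dot y/y')\,\partial_z$, which by \eqref{logder} is regular with value $\dot p_i$. Thus the deformation is a reparametrization. The tangent space to $V(\vm)$ therefore maps isomorphically to that of $W(\vm)$. Counting equations shows that $V(\vm)$ has dimension at least $n-1$ at $f$, and the first statement follows.

Finally, let $f$ have degree $s$ over the normalization of its image. This cover is unramified away from the $p_i$, and it is totally ramified at each $p_i$ because the $x_i$ are distinct. So $2s-2=n(s-1)$, which gives $s=1$ or $n=2$.
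\end{proof}

\begin{definition}
Count the birational maps in $V(\vm)$ over a generic point of each component of $W(\vm)$, and let $M(\vm)$ be the average of these counts. For $n\geq2$, define $\br{\vm}$ in the same way using all maps.
\end{definition}

Both numbers are symmetric in the $m_i$. If $\gamma_k$ of the $m_i$ equal $k$, then $M(\vm)$ is the number $M_d(\gamma)$ of \cite[\S6]{CC}. (For $n=1$ it is finite by Lemma \ref{lem:projection}.) The components of $W(\vm)$ are translates of one another, so they have equal degrees over $E^{n-1}$. For $n\ge2$, Lemma \ref{lem:etale} therefore gives the following statement.
\begin{equation}\label{count}
\parbox{0.82\textwidth}{If independent points $x_i$ are assigned for all $i\ne j$, the maps in $V(\vm)$ with $f(p_i)=x_i$ form a finite reduced stack. Their number is $m_j^2\br{\vm}$, and $m_j^2M(\vm)$ of them are birational.}
\end{equation}
A cyclic cover of degree $s$ has $s$ automorphisms and multiplies $m_j^2$ by $s^2$, so
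\begin{equation}\label{covers}
\br{\vm}=M(\vm)\ \text{ if }n\ge3,\qquad
\br{k,l}=\sum_{s\mid\gcd(d,k,l)}\frac1{s^3}\,M(k/s,l/s).
\end{equation}

\subsection{Maps from nodal curves}

Let $f:C\to\bP^2$ be a genus $0$ stable map of degree $d$. A \emph{cluster} is a connected component $Z$ of $f^{-1}(E)$. Since $E$ is not rational, $f(Z)$ is a point. For a noncontracted component $D\subseteq C$, let $\nu_D(Z)$ be the multiplicity of $(f|_D)^*E$ at $D\cap Z$, or $0$ if this set is empty. We call $f$ \emph{admissible} if each $p_i$ lies in a cluster and
$$\sum_D\nu_D(Z)=\sum_{p_i\in Z}m_i\qquad\text{for every cluster }Z.$$
The left side is positive, so every cluster then contains some $p_i$. A limit of maps in $V(\vm)$ is admissible. Indeed, both sides equal the winding number of a local equation of $E$ along the boundary of a small neighborhood of $Z$, computed on $C$ and on a nearby smooth curve respectively.

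We use three simple facts about admissible maps.
\begin{enumerate}
\item[(A)] Each noncontracted component $D$ gives a nontrivial relation $\sum_Z\nu_D(Z)f(Z)=0$ in $E$, since $f_*D$ is a plane curve.
\item[(B)] Two noncontracted components meet at most one common cluster, since $C$ is a tree.
\item[(C)] On a maximal connected contracted subcurve, the number of marked points plus the number of attached components is at least three, by stability. If it is three, the subcurve is irreducible.
\end{enumerate}

\begin{lemma}\label{lem:one}
Suppose that an admissible map has at least two clusters, and that their images satisfy only one linear relation in $E_\bQ$ up to scale. Then the map has exactly one noncontracted component.
\end{lemma}

\begin{proof}
By (A), each $\nu_D$ is proportional to $\sum_D\nu_D$. So each $D$ meets every cluster, and (B) applies.
\end{proof}

\section{Enumerativity}

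Let $I\alpha+I\beta=3d$ and $|\beta|\ge1$. List the contact orders as $\vm=(m_1,\ldots,m_n)$, and let $J\subseteq\{1,\ldots,n\}$ index the unassigned ones. The \emph{incidence conditions} are that $x_i$ be a given point of $E$ for $i\notin J$, and that the curve pass through $|\beta|-1$ given points of $\bP^2$. There are $n-1$ conditions in all. Since the number of solutions is a constructible function of the given points, we may take these points to be very general.

Let $X\subseteq|\sO_{\bP^2}(d)|\times W(\vm)$ be the set of pairs $(\Gamma,x)$ such that every component of $\Gamma$ is rational and $\Gamma\cdot E=\sum m_ix_i$. It is closed, since rational curves specialize to unions of rational curves. Let $h$ be the hyperplane class of $|\sO_{\bP^2}(d)|$, and let $\chi_i$ be the pullback of the class of a point under $x_i$.

\begin{lemma}\label{lem:projection}
On $X$ we have $h=\sum m_i\chi_i$ numerically, and $X\to W(\vm)$ is finite. If $(\Gamma,x)\in X$ satisfies the incidence conditions, then $x$ is generic.
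\end{lemma}

\begin{proof}
Restriction $|\sO_{\bP^2}(d)|\dashrightarrow|\sO_E(d)|$ is a linear projection. Its center consists of the curves containing $E$, and no $\Gamma$ is of this kind. So $h$ is pulled back from the hyperplane class of $|\sO_E(d)|$ by way of $W(\vm)$. The hyperplane of divisors containing a point $q\in E$ pulls back to $\sum m_i\{x_i=q\}$, which gives the formula. On a fiber of $X\to W(\vm)$ the class $h$ is both ample and trivial, so the fiber is finite.

It follows that the pairs with $x$ not generic lie in countably many subvarieties of dimension at most $n-2$. None of them satisfies $n-1$ very general conditions.
\end{proof}

\begin{thm}\label{thm:product}
We have
$$N_d(\alpha,\beta)=I^\beta\cdot I\beta\cdot\frac{(|\beta|-1)!}{\beta!}\cdot M(\vm).$$
\end{thm}

\begin{proof}
Let $X^*$ be the reduced union of the $(n-1)$-dimensional components of $X$ whose general member comes from a birational map in $V(\vm)$. Over a generic $x$, the points of $X^*$ are exactly the irreducible rational curves which are unibranch along $E$ with contact $m_i$ at $x_i$. By Lemma \ref{lem:projection}, the incidence conditions therefore cut out $\beta!\,N_d(\alpha,\beta)$ points of $X^*$, where $\beta!$ accounts for labeling the unassigned contacts. This intersection is reduced, because it is a general fiber of the map from the generically reduced scheme
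$$\{(\Gamma,x,q_1,\ldots,q_{|\beta|-1}):(\Gamma,x)\in X^*,\ q_s\in\Gamma\}$$
to $E^{|\alpha|}\times(\bP^2)^{|\beta|-1}$. Now $\chi_i^2=0$ and $\int_{X^*}\prod_{i\neq j}\chi_i=m_j^2M(\vm)$, so
\begin{align*}
\beta!\,N_d(\alpha,\beta)&=\int_{X^*}\Bigl(\sum m_i\chi_i\Bigr)^{|\beta|-1}\prod_{i\notin J}\chi_i\\
&=(|\beta|-1)!\sum_{j\in J}\frac{I^\beta}{m_j}\,m_j^2M(\vm).
\end{align*}
Since $\sum_{j\in J}m_j=I\beta$, this is the formula.
\end{proof}

The rest of this section is not used later. Let $r>3d$, and let $\sK$ be the stack of genus $0$, degree $d$ twisted stable maps to $\bP^2_{E,r}$ with $n$ markings of contact types $m_i$ and $|\beta|-1$ untwisted markings. Let $I^r_d(\alpha,\beta)$ be the integral of the incidence conditions, pulled back from $E$ and $\bP^2$, over its virtual class. This class has dimension $n+|\beta|-2$, and it is the fundamental class wherever $\sK$ is smooth of that dimension \cite{AGV,BF}.

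We recall the basic description of such maps from \cite[\S3]{C1} and \cite{AGV}. At a point of a noncontracted component, the contact type is the multiplicity of $f^*E$ modulo $r$. The contact types sum to $0$ modulo $r$ over the two branches of a node, and also over a contracted component. Families with smooth source are the same as families of ordinary maps together with an effective divisor $T$ such that $f^*E=rT+\sum m_ip_i$. Here $T=0$ for reasons of degree.

\begin{thm}\label{thm:twisted}
If $n\ge3$, then $I_d^r(\alpha,\beta)=\beta!\,N_d(\alpha,\beta)$. If $n=2$, then
$$I_d^r(\alpha,\beta)=\beta!\sum_{s\mid\gcd(d,m_1,m_2)}s^{|\beta|-2}N_{d/s}(\alpha^{(s)},\beta^{(s)}),$$
where the superscript means that the contact orders are divided by $s$.
\end{thm}

\begin{proof}
Summing the congruences above over a cluster shows that the admissibility condition holds modulo $r$. Both of its sides lie between $0$ and $3d$, so every map in $\sK$ is admissible and defines a point of $X$. If the map satisfies the incidence conditions, then $x$ is generic by Lemma \ref{lem:projection}, and there is one noncontracted component by Lemma \ref{lem:one}. The markings have distinct images, so the source is smooth by (C).

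By Lemma \ref{lem:etale}, $\sK$ is smooth of the expected dimension at these maps. By generic smoothness, $I^r_d(\alpha,\beta)$ is their number. The birational ones contribute $\beta!\,N_d(\alpha,\beta)$. The others occur only for $n=2$ and are cyclic covers. A cover of degree $s$ has $s$ automorphisms and $s$ positions for each untwisted marking.
\end{proof}

\section{The recursion}

From now on $\vm=(m_1,\ldots,m_n)$ consists of $n\ge2$ positive integers with sum $3d-1$, and we write
$$k=m_1,\qquad l=m_n.$$
A \emph{splitting} is a decomposition $\vm=\va+\vb$ into vectors of nonnegative integers such that
\begin{itemize}
\item $1+|\va|=3d'$ and $|\vb|=3d''$ for integers $d'$ and $d''$,
\item $b_1>0$ and $b_n>0$, and
\item $a_jb_j>0$ for at most one index $j$, called the \emph{overlap}.
\end{itemize}
Its weight is
$$w(\va,\vb)=\begin{cases}
k(d')^2d''&\text{if there is no overlap,}\\
kd'm_j&\text{if the overlap is }j>1,\\
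b_1(b_1d'-a_1d'')&\text{if the overlap is }j=1.
\end{cases}$$
Zero entries are ignored in $V(\cdot)$ and $\br{\cdot}$. Both $(1,\va)$ and $\vb$ have at least two nonzero entries, and $0<d',d''<d$.

\begin{thm}\label{thm:recursion}
With the sum running over all splittings,
\begin{multline}\label{recursion}
d(k+1)l^2\,\br{k+1,m_2,\ldots,m_n}+dl\,\br{1,k+l,m_2,\ldots,m_{n-1}}\\
=3kl^2\,\br{1,\vm}+\sum w(\va,\vb)\,b_n^2\,\br{1,\va}\br{\vb}.
\end{multline}
\end{thm}

The proof occupies this section and the next.

\subsection{A one-parameter family}

Label the marked points of $V(1,\vm)$ as $p_0,\ldots,p_n$, and put $m_0=1$. Fix independent points $x_1,\ldots,x_{n-1}$, and let $B^\circ\subseteq V(1,\vm)$ be defined by the $n-1$ equations
\begin{equation}\label{fixed}
f(p_i)=x_i\qquad(1\le i\le n-1).
\end{equation}
Only $x_0=f(p_0)$ and $x_n=f(p_n)$ can move. Let $B$ be the $1$-cycle on $\Mbar_{0,n+1}(\bP^2,d)$ formed by the closures of the one-dimensional components of $B^\circ$, taken with their multiplicities. We will not need to know whether $B^\circ$ has other components.

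We say that two marked points have \emph{collided} if the source has just two components, one of which is contracted and carries these two marked points and no others.

For a splitting $(\va,\vb)$, consider pairs of maps $f':C'\to\bP^2$ in $V(1,\va)$ and $f'':C''\to\bP^2$ in $V(\vb)$ which satisfy \eqref{fixed} at their marked points and which agree at $p_j$ if there is an overlap $j$. A \emph{broken map} is built from such a pair as follows. If there is no overlap, glue $C'$ to $C''$ at two points with the same image outside $E$. Otherwise, attach the two copies of $p_j$ to a contracted component, and let that component carry $p_j$.

\begin{lemma}\label{lem:types}
At each point of $B$, one of the following holds.
\begin{enumerate}
\item The points $p_0$ and $p_1$ lie on the same noncontracted component, or $p_0$ has collided with some $p_j$, $j\geq2$.
\item The point $p_1$ has collided with $p_0$ or with $p_n$.
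\item The map is broken.
\end{enumerate}
\end{lemma}

\begin{proof}
The map is admissible. Let $Z_i$ be the cluster of $p_i$. If $Z_0=Z_j$ for some $j\ge1$, then $(x_1,\ldots,x_n)$ is a generic point of $W(m_1,\ldots,m_j+1,\ldots,m_n)$. By Lemma \ref{lem:one} and (C), $p_0$ has collided with $p_j$.

Otherwise, since $m_0=1$, only one noncontracted component $C'$ meets $Z_0$, and $p_0\in C'$ by (C). Every other noncontracted component gives a relation among $x_1,\ldots,x_n$ by (A). If $Z_n=Z_j$ with $1\le j<n$, this would be a relation among independent points. So there is no such component, and $p_n$ has collided with $p_j$.

We may now assume that the $Z_i$ are distinct. If no noncontracted component other than $C'$ meets $Z_1$, then $p_1\in C'$ by (C). Suppose that one does. The nontrivial relations among $x_1,\ldots,x_n$ are proportional and involve $x_n$, so every noncontracted component other than $C'$ meets both $Z_1$ and $Z_n$. By (B) there is just one, say $C''$. Put $a_i=\nu_{C'}(Z_i)$ and $b_i=\nu_{C''}(Z_i)$. This is a splitting by (B), and the map is broken by (C) and the fact that every cluster contains a marked point.
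\end{proof}

\subsection{A rational function}

Let $L$ be a very general linear form, and denote its zero line also by $L$. For $f\in B^\circ$, choose a coordinate $z$ on the source with $z(p_1)=0$ and $z(p_0)=\infty$. Define $\kappa\ne0$ and $\rho$ by
$$(F/L^3)\circ f=\kappa z^k+O(z^{k+1}),\qquad \rho=\kappa^d\prod_{q\in f^*L}z(q)^k,$$
where the $d$ points $q$ are taken with multiplicity. Rescaling $z$ does not change $\rho$, so $\rho$ is a nonzero rational function on each component of $B$. We will show that \eqref{recursion} is the statement that its divisor has degree zero. Below, $\sim$ means equality up to a unit.

\begin{lemma}\label{lem:first}
The points of type \textup{(1)} contribute $-3kl^2\br{1,\vm}$ to the degree of the divisor of $\rho$.
\end{lemma}

\begin{proof}
Near such a point, normalize $z$ to be $1$ on a section through a general point of the component containing $p_1$. On the central fiber, $z$ is then a coordinate on this component and is constant on the others. Since $\{p_1\}$ is a cluster, $\kappa$ is a unit. No $z(q)$ is $0$ or $\infty$ unless $x_0\in L$.

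As $L$ is very general, $x_0\in L$ happens only on $B^\circ$, and then $x_0,\ldots,x_{n-1}$ are independent. By \eqref{count} there are $l^2\br{1,\vm}$ maps for each of the three points of $L\cap E$, and by Lemma \ref{lem:etale}, $B^\circ$ is a smooth curve with local coordinate $x_0$ at each of them. Write $f=[\phi_0+\cdots+\phi_dz^d]$ with $\phi_s\in\bC^3$, so that $[\phi_0]=x_1$ and $[\phi_d]=x_0$. Then $\prod z(q)=\pm L(\phi_0)/L(\phi_d)$ has a simple pole, and $\rho$ has a pole of order $k$.
\end{proof}

\begin{lemma}\label{lem:second}
The points of type \textup{(2)} contribute the left side of \eqref{recursion}.
\end{lemma}

\begin{proof}
Let $p_1$ collide with $p_i$, where $i=0$ or $n$. By the description of the universal curve, nearby stable maps are maps from a smooth curve on which $p_i$ is allowed to equal $p_1$. Take a general coordinate $u$ with $u(p_1)=0$, and put $\lambda=u(p_i)$. The $3d+n-1$ equations of $B^\circ$ make sense on this neighborhood, which is smooth of dimension $3d+n$. Together with $\lambda=0$, they define the fiber over $(x_1,\ldots,x_{n-1})$ of
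$$V(k+1,m_2,\ldots,m_n)\quad\text{or}\quad V(1,k+l,m_2,\ldots,m_{n-1}).$$
By \eqref{count} this fiber is reduced, and it consists of $l^2\br{k+1,m_2,\ldots,m_n}$ or $\br{1,k+l,m_2,\ldots,m_{n-1}}$ points. So $B$ passes through each of these points as a smooth curve with local coordinate $\lambda$.

Take $z=u/(u-u(p_0))$. Each $z(q)$ is a unit, and $(F/L^3)\circ f\sim u^k(u-\lambda)^{m_i}$ near $p_1$. Hence $\kappa\sim u(p_0)^k\lambda^{m_i}$. This gives $\rho\sim\lambda^{d(k+1)}$ for $i=0$ and $\rho\sim\lambda^{dl}$ for $i=n$.
\end{proof}

\section{Dealing with broken maps}

By Lemmas \ref{lem:types}, \ref{lem:first} and \ref{lem:second}, the following lemma completes the proof of Theorem \ref{thm:recursion}.

\begin{lemma}\label{lem:third}
The broken maps with splitting $(\va,\vb)$ contribute
$$-w(\va,\vb)\,b_n^2\,\br{1,\va}\br{\vb}$$
to the degree of the divisor of $\rho$.
\end{lemma}

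\begin{proof}
We first count the pairs $(f',f'')$. By \eqref{count} there are $b_n^2\br{\vb}$ choices of $f''$, and each determines $x_n$. The relation $\sum b_ix_i=0$ involves $x_1$, so $x_2,\ldots,x_n$ are independent. Since $a_1a_n=0$, the points $x_i$ with $a_i>0$ are independent, and there are $\br{1,\va}$ choices of $f'$. The same two applications of \eqref{count} show that a pair has no first order deformations. It remains to show that each pair contributes $-w(\va,\vb)$, before division by its automorphisms.

We use the following coordinates. Let $C_t\subseteq\bP^1\times\bP^1$ be the curve $uv=t$. The sections of $\sO(d',d'')$ on $C_t$ form the space $P(d',d'')$ with basis
$$u^{d'},\ldots,u,1,v,\ldots,v^{d''}.$$
Given a broken map, forget $p_j$ if there is an overlap, and identify $C'$ and $C''$ with the $u$-line and the $v$-line of $C_0$. Do this so that the four points $u=1,\infty$ and $v=1,\infty$ are general, and choose a line transverse to the map at each of them. A small deformation is given uniquely by a value of $t$, a triple $\phi\in P(d',d'')^3$ up to scale which sends the four points to the four lines, and the positions of the marked points. We fix the scale by fixing one nonzero coefficient, so that $\phi$ depends on $3d-2$ parameters. The marked points on $C'$ have coordinates $u_i$, those on $C''$ have coordinates $v_i$, and we put
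$$\Pi=\prod(u-u_i)^{m_i}\prod(v-v_i)^{m_i}.$$
If there is an overlap, then $p_j$ is omitted from $\Pi$. It is an arbitrary point $(\lambda,\mu)$ of $C_t$ near the origin, and $\lambda,\mu$ replace $t=\lambda\mu$ as coordinates. In both cases we have $3d+n$ coordinates on the deformation space. We write each condition in \eqref{fixed} as one equation, using a function on $\bP^2$ which restricts to a local coordinate on $E$ at $x_i$.

We make three claims. Orders of vanishing on $B$ are summed over its branches, with their multiplicities.
\begin{enumerate}
\item If there is no overlap, the orders of $t$ at the broken maps built from a given pair add up to $d'd''$.
\item If the overlap is $j$, then $\lambda$ has order $b_j$ and $\mu$ has order $a_j$. In particular $t$ has order $m_j$.
\item If the overlap is $1$, then $\rho\sim\lambda^{a_1d''-b_1d'}$. In all other cases $\rho\sim t^{-kd'}$.
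\end{enumerate}
Together these give the three values of $-w(\va,\vb)$.
\medskip

\noindent CLAIM 1: The points of $f'(C')\cap E$ and those of $f''(C'')\cap E$ are nonzero vectors of $E_\bQ$ in the spans of two disjoint subsets of $\{x_1,\ldots,x_{n-1}\}$. So the two images do not meet on $E$, and in particular they are distinct. By B\'ezout's theorem, $C'\times_{\bP^2}C''$ is a finite scheme of length $d'd''$, and its points give the broken maps.

For $t\ne0$, the contact condition says that
$$F(\phi)=c\,\Pi\quad\text{in }P(3d',3d'')$$
for a scalar $c$, which is determined by the coefficient of $u^{3d'}$. Together with \eqref{fixed}, these are $3d+n$ equations in $3d+n+1$ unknowns. They define a germ $Y$ which equals $B^\circ$ where $t\neq0$. At $t=0$ they describe a pair $(f',f'')$ together with a point on each curve having the same image. Since the pair does not deform, $Y\cap\{t=0\}$ is the germ of $C'\times_{\bP^2}C''$. Thus $Y$ is a complete intersection curve with no component in $\{t=0\}$, and the order of $t$ on its cycle $B$ is the length of this germ.
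\medskip

\noindent CLAIM 2: Write $a=a_j$ and $b=b_j$. For $t\ne0$, the contact condition says that $F(\phi)$ is a scalar multiple of $u^{-b}(u-\lambda)^{a+b}\,\Pi$. Expand this power, and use $\lambda/u=v/\mu$ to remove the negative powers of $u$. The scalar multiples of $u^{-b}(u-\lambda)^{a+b}$ are then seen to be exactly the elements
$$R=c'\sum_{s=0}^{a}\binom{a+b}{s}(-\lambda)^su^{a-s}+c''\sum_{s=0}^{b-1}\binom{a+b}{s}(-\mu)^sv^{b-s}$$
of $P(a,b)$ for which
\begin{equation}\label{cusp}
c'(-\lambda)^a=c''(-\mu)^b.
\end{equation}

Leave \eqref{cusp} aside for the moment, and let $Y$ be the germ defined by \eqref{fixed} and $F(\phi)=R\,\Pi$. These are $3d+n$ equations in $3d+n+2$ unknowns. The coefficients of $u^{3d'}$ and $v^{3d''}$ determine $c'$ and $c''$ and show that they are units, so $Y$ is embedded in the deformation space. At $\lambda=\mu=0$ we have $R=c'u^a+c''v^b$, and the equations are exactly those of a pair $(f',f'')$. They therefore define a reduced point. By the implicit function theorem, $Y$ is a smooth surface with coordinates $\lambda$ and $\mu$. The cycle $B$ is the curve \eqref{cusp} in this surface. It meets $\lambda=0$ with multiplicity $b$ and $\mu=0$ with multiplicity $a$.
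\medskip

\noindent CLAIM 3: Of the points $q\in f^*L$, there are $d'$ at which $u$ is a unit and $d''$ at which $v$ is a unit. They stay away from the marked points because $L$ is general.

If $1$ is not an overlap, then $p_1\in C''$, and we take
$$z=\frac{v-v_1}{v-t/u_0}.$$
At $t=0$ this is a coordinate on $C''$. So $\kappa$ is a unit, as is $z(q)$ for the $d''$ points near $C''$. At the other $d'$ points $v=t/u$, so $z(q)\sim t^{-1}$. Hence $\rho\sim t^{-kd'}$.

If the overlap is $1$, we take
$$z=\frac{u-\lambda}{u-u_0}.$$
Near the origin $(F/L^3)\circ f\sim u^{-b_1}(u-\lambda)^k$, so $\kappa\sim\lambda^{-b_1}$. At the $d'$ points near $C'$, $z(q)$ is a unit. At the other $d''$ points $u-\lambda=\lambda(\mu/v-1)$, so $z(q)\sim\lambda$. Hence $\rho\sim\lambda^{kd''-b_1d}=\lambda^{a_1d''-b_1d'}$.
\end{proof}

\section{How to compute the numbers}

\begin{thm}\label{thm:main}
The recursion \eqref{recursion} and the value $\br{1,1,1}=1$ determine every bracket with at least two entries. Together with \eqref{covers} and Theorem \ref{thm:product}, they compute $N_d(\alpha,\beta)$ for every smooth cubic and all $\alpha,\beta$ with $I\alpha+I\beta=3d$, $|\beta|\ge1$ and $|\alpha|+|\beta|\ge2$.
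\end{thm}

\begin{proof}
The initial value counts the line through two points of $E$. We use induction on $d$, so that the sum over splittings in \eqref{recursion} is known. Call it $Q(\vm)$.

We first find $A=\br{1,\ldots,1}$ for $d\ge2$. Let $A_2$, $A_3$ and $A_{22}$ be the brackets of degree $d$ whose entries other than $1$ are the ones indicated. Four cases of \eqref{recursion} read
\begin{align*}
3dA_2&=3A+Q_1,& Q_1&=Q(1,\ldots,1),\\
4dA_3&=6A_2+Q_2,& Q_2&=Q(2,1,\ldots,1),\\
3dA_{22}&=3A_2+Q_3,& Q_3&=Q(1,2,1,\ldots,1),\\
8dA_{22}+2dA_3&=12A_2+Q_4,& Q_4&=Q(1,\ldots,1,2).
\end{align*}
The last three give $A_2=\frac12Q_2+\frac83Q_3-Q_4$, and the first then gives $A$.

Next take $l=1$. The two brackets on the left of \eqref{recursion} are then equal, and
$$d(k+2)\br{k+1,m_2,\ldots,m_{n-1},1}=3k\br{1,k,m_2,\ldots,m_{n-1},1}+Q(\vm).$$
By descending induction on the number of entries, this determines every bracket of degree $d$ which has an entry $1$. Any other bracket can be taken as the first term of \eqref{recursion}, and the remaining two brackets of degree $d$ in that equation have an entry $1$.

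Finally, \eqref{covers} gives the numbers $M$ by induction on $d$, and Theorem \ref{thm:product} gives $N_d(\alpha,\beta)$.
\end{proof}

In low degrees the first step runs as follows. The last column consists of Kontsevich's numbers.
$$\begin{array}{c|rrrr|rrrr}
d&Q_1&Q_2&Q_3&Q_4&A_2&A_3&A_{22}&A\\ \hline
2&3&2&3&8&1&1&1&1\\
3&54&48&42&126&10&9&8&12\\
4&3276&2792&2124&6632&428&335&284&620
\end{array}$$

For an example with a multiple cover, take $\vm=(1,4)$. The only splitting has $\va=(0,2)$, and \eqref{recursion} becomes
$$64\br{2,4}+8\br{1,5}=48\br{1,1,4}+16\br{1,2}^2.$$
The other brackets here equal $1$, so $\br{2,4}=7/8$, and $M(2,4)=3/4$ by \eqref{covers}. Thus three smooth conics have contact of order four with $E$ at a given general point $x$ and are tangent to $E$ elsewhere. This agrees with the group law, since $4x+2y=0$ has four solutions $y$ and one of them gives the double tangent line at $x$.

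\begin{thebibliography}{CGKT}

\bibitem[ACW]{ACW} D. Abramovich, C. Cadman and J. Wise, \emph{Relative and orbifold Gromov--Witten invariants}, Algebr. Geom. \textbf{4} (2017); arXiv:1004.0981.

\bibitem[AGV]{AGV} D. Abramovich, T. Graber and A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337--1398.

\bibitem[BF]{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[C1]{C1} C. Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. \textbf{129} (2007), 405--427.

\bibitem[C2]{C2} C. Cadman, \emph{On the enumeration of rational plane curves with tangency conditions}, arXiv:math/0509671.

\bibitem[CC]{CC} C. Cadman and L. Chen, \emph{Enumeration of rational plane curves tangent to a smooth cubic}, Adv. Math. \textbf{219} (2008); arXiv:math/0701406.

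\bibitem[CH]{CH} L. Caporaso and J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998), 345--392.

\bibitem[CGKT]{CGKT} J. Choi, M. van Garrel, S. Katz and N. Takahashi, \emph{Log BPS numbers of log Calabi--Yau surfaces}, arXiv:1810.02377.

\bibitem[FWY]{FWY} H. Fan, L. Wu and F. You, \emph{Structures in genus-zero relative Gromov--Witten theory}, arXiv:1810.06952.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 45--96.

\bibitem[Ga]{Ga} A. Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. \textbf{115} (2002); arXiv:math/9908054.

\bibitem[Gr]{Gr} T. Gr\"afnitz, \emph{Theta functions, broken lines and 2-marked log Gromov--Witten invariants}, arXiv:2204.12257.

\bibitem[KM]{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525--562.

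\bibitem[LP]{LP} Y.-P. Lee and R. Pandharipande, \emph{A reconstruction theorem in quantum cohomology and quantum $K$-theory}, Amer. J. Math. \textbf{126} (2004); arXiv:math/0104084.

\bibitem[MS]{MS} D. McDuff and K. Siegel, \emph{Counting curves with local tangency constraints}, arXiv:1906.02394.

\bibitem[Ra]{Ra} Z. Ran, \emph{Bend, break and count}, arXiv:alg-geom/9704004.

\bibitem[Ta]{Ta} N. Takahashi, \emph{On the multiplicity of reducible relative stable morphisms}, arXiv:1711.08173.

\bibitem[V1]{V1} R. Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. \textbf{102} (2000), 53--84.

\bibitem[V2]{V2} R. Vakil, \emph{The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. \textbf{529} (2000), 101--153.

\bibitem[Vi]{Vi} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

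\bibitem[WY]{WY} Y. Wang and F. You, \emph{Gromov--Witten theory beyond maximal contacts}, arXiv:2403.17200.

\end{thebibliography}

\end{document}
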